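\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\def\Z{{\mathbb{Z}}}
\def\M{{\mathcal{M}}}

\title{A Short Proof of Undecidability of Equations\\ in Free Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kharlampovich and Myasnikov that
solvability of finite systems of equations in a free Lie algebra over an
integral domain $K$ is undecidable, and that $\Z$ is interpretable by equations
in the algebra when $K$ has characteristic zero. Two linear equations define a
copy of $K[t]$, and one more equation defines its multiplication. The original
theorem assumes rank at least three; the present proof also covers rank two.
\end{abstract}

\tableofcontents

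\section{Introduction}

In this paper we show, by a direct computation, that the polynomial ring $K[t]$
is interpretable by equations in every free Lie algebra $L$ of rank at least two
over an integral domain $K$ (Theorem~\ref{th:poly}). It follows that $\Z$ is
interpretable by equations in $L$ if $K$ has characteristic zero
(Theorem~\ref{th:Z}), and that in every characteristic no algorithm decides
whether a finite system of equations has a solution in $L$
(Theorem~\ref{th:undec}). In rank at least three these results are due to
Kharlampovich and Myasnikov \cite{KM}. They are stated for fields in the
preprint and for integral domains in the journal version. Our comments on
\cite{KM} refer to the preprint, where rank two is posed as Question~3.

The \emph{Diophantine problem} for an algebraic structure asks for an algorithm
that recognizes the solvable finite systems of equations. For $\Z$ this is
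Hilbert's tenth problem, which is undecidable by the theorem of Davis, Putnam,
Robinson and Matiyasevich \cite{mat}. Denef \cite{denef,denef2} proved
undecidability for polynomial rings over integral domains, and Kharlampovich and
Myasnikov \cite{KM1} carried it over to free associative algebras and to many
group algebras. Roman'kov \cite{Rom} proved undecidability for free Lie rings,
that is, for $K=\Z$. Garreta, Miasnikov and Ovchinnikov \cite{GMO} interpreted
rings of integers of global fields in free Lie algebras of rank at least two
over suitable finitely generated rings. The last two results draw their
undecidability from the coefficients, and do not apply to fields such as
$\mathbb{C}$.

The proof in \cite{KM} uses three free generators $a,b,c$. It determines all
pairs $(x,y)$ for which $[x,b]$, $[y,c]$ and $[x,c]+[y,b]$ lie in $[a,L]$. This
takes a theorem of Remeslennikov and St\"ohr on linear equations in free Lie
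algebras \cite[Theorem~5.1]{RS}, computations in a Hall basis, and a case
analysis of homogeneous components. The outcome is two copies of $K[t]$, each
taken modulo $Ka$, and multiplication passes from one copy to the other.

We use two free generators $a,b$. Put $Du=[a,u]$ and $T=D(1-D)$, and write
$\equiv$ for congruence modulo $(D-1)L$. The whole interpretation is the
following:
\begin{itemize}
\item[1)] the solutions of $[x,b]\equiv[x,Tb]\equiv0$ are exactly the elements
$f(T)b$, $f\in K[t]$;
\item[2)] for three such elements $x,y,z$, the polynomial of $z$ is the product
of those of $x$ and $y$ if and only if $[Dx,y]\equiv[Dz,b]$.
\end{itemize}
The simplification comes from imposing two congruences on the same unknown.
Neither has to be solved separately: comparing them shows at once that $x$ has
degree at most one in the generators other than $a$. So we need no results on
equations in Lie algebras, no Hall basis computations, no second copy of $K[t]$
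and no quotient. Using $D-1$ in place of $D$ removes the unwanted solution $x=a$
and makes the same computation work in characteristic two. The only structural
fact used about $L$ is its embedding in the free associative algebra. As in
\cite{KM}, Denef's results on $K[t]$ are applied at the very end.

Several ideas are borrowed. From \cite{KM} we take the plan of interpreting
$K[t]$, the coding of polynomials by the action of $\operatorname{ad}a$ on $b$,
and the idea of multiplying them by moving $\operatorname{ad}a$ across a
bracket. Statement 2) also follows the pattern used for rings of scalars of
bilinear maps (see \cite{GMO}). Statement 1) is an analogue of the description
of $K[t]$ as a centralizer in a free associative algebra \cite{KM1}. The
notation of Section~\ref{sec:words} is standard: it is a form of the symbolic
method of Gel'fand and Dikii \cite{GD}, and is used for free Lie algebras in,
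for example, \cite{Brown}.

We know of no earlier solution of the rank two question over arbitrary fields.
The other two questions of \cite{KM}, on replacing a finite system by one
equation and on the equationally Noetherian property, are not addressed here.

\section{E-interpretability}

Equations in $L$ are written with addition, subtraction, the bracket and
constants from $L$. We shall need only the constants $a,b$, and no symbols for
scalars. A relation on a structure $\M$ is \emph{e-definable} if it is a
coordinate projection of the solution set of a finite system of equations in
$\M$.

\begin{definition}
An \emph{e-interpretation} of a ring $R$ in $\M$ is a map from an e-definable
subset of some $\M^n$ onto $R$ under which equality, the graphs of addition and
multiplication, and the named constants of $R$ have e-definable preimages.
\end{definition}

E-interpretations can be composed, by substituting the defining systems of one
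into those of the other (see \cite[Section~2]{GMO}).

We use two results of Denef about an integral domain $K$.
\begin{itemize}
\item[(D1)] No algorithm decides whether a polynomial equation in several
unknowns with coefficients in $\Z[t]$ has a solution in $K[t]$
(\cite{denef} in characteristic zero, \cite{denef2} in positive characteristic).
\item[(D2)] If $K$ has characteristic zero, then, as $(f,g)$ runs through the
solutions in $K[t]$ of the Pell equation $f^2-(t^2-1)g^2=1$, the set of values
$g(1)$ is exactly $\Z$ \cite[Section~2]{denef}.
\end{itemize}

\section{Words and commutative polynomials}\label{sec:words}

From now on $K$ is an integral domain, $A$ is a finite or infinite set
containing distinct letters $a,b$, and $L$ is the free Lie $K$-algebra on $A$.
We identify $L$ with the Lie subalgebra generated by $A$ in the free associative
algebra $K\langle A\rangle$, where $[u,v]=uv-vu$
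\cite[Ch.~II, \S3, Theorem~1]{Bourbaki}. Put
\[
Du=[a,u],\qquad \tau(t)=t(1-t),\qquad T=\tau(D),
\]
and note that $\tau(1-t)=\tau(t)$. For $u,v\in L$ define
\[
u\equiv v\quad\Longleftrightarrow\quad \exists z\in L\ \ (u-v=[a,z]-z).
\]
This is congruence modulo the $K$-submodule $(D-1)L$, and it is e-definable.

Let $w=e_1\cdots e_k$, $k\geq1$, be a word in the letters of $A\setminus\{a\}$.
For $u\in K\langle A\rangle$ let $u_w\in K[s_0,\ldots,s_k]$ be the polynomial
obtained from $u$ by the replacement
\[
a^{i_0}e_1a^{i_1}\cdots e_ka^{i_k}\ \longmapsto\
s_0^{i_0}s_1^{i_1}\cdots s_k^{i_k},
\]
all words not of this form being sent to zero. Then $(au)_w=s_0u_w$ and
$(ua)_w=s_ku_w$, so $(Du)_w=(s_0-s_k)u_w$. In particular,
\begin{equation}\label{eq:test}
\text{if $u\equiv0$, then $u_w$ vanishes under the substitution $s_k=s_0-1$.}
\end{equation}

For $p\in K[t]$, the element $p(D)b$ involves only words $a^iba^j$, and
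$(p(D)b)_b=p(s_0-s_1)$. When two words are multiplied, the exponents of $a$ at
the junction add. Hence for every $x\in L$
\begin{equation}\label{eq:bracket}
[x,p(D)b]_{wb}=x_w(s_0,\ldots,s_k)\,p(s_k-s_{k+1})-p(s_0-s_1)\,Q,
\end{equation}
where $Q=x_{e_2\cdots e_kb}(s_1,\ldots,s_{k+1})$ if $e_1=b$, and $Q=0$
otherwise. Observe that $Q$ does not depend on $p$.

\section{E-interpretability of polynomials and integers in rank at least two}

\begin{lemma}\label{le:move}
Let $f\in K[t]$ and $u,v\in L$. Then
\begin{itemize}
\item[1)] $[f(T)u,v]\equiv[u,f(T)v]$;
\item[2)] $[f(T)u,u]\equiv0$;
\item[3)] $[Df(T)b,b]\equiv0$ only if $f=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Jacobi identity, $[Du,v]+[u,Dv]=D[u,v]\equiv[u,v]$. So $D$ on either side
of a bracket may be exchanged for $1-D$ on the other side, and
\begin{equation}\label{eq:T}
[Tu,v]\equiv[(1-D)u,(1-D)v]\equiv[u,Tv].
\end{equation}
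This gives 1). For 2), put $v=T^nu$. Then $[T^{2n}u,u]\equiv[v,v]=0$, and
$[T^{2n+1}u,u]\equiv[Tv,v]\equiv0$ by the first congruence in \eqref{eq:T}.

For 3), put $p(t)=tf(\tau(t))$, so that $Df(T)b=p(D)b$. We have
\[
[p(D)b,b]_{bb}=p(s_0-s_1)-p(s_1-s_2).
\]
If $[p(D)b,b]\equiv0$, then by \eqref{eq:test} this polynomial vanishes at
$(s_0,s_1,s_2)=(t,0,t-1)$. Thus $0=p(t)-p(1-t)=(2t-1)f(\tau(t))$. Since
$2t-1\neq0$ in every characteristic, $f=0$.
\end{proof}

\begin{lemma}\label{le:main}
An element $x\in L$ satisfies
\begin{equation}\label{eq:system}
[x,b]\equiv0,\qquad [x,Tb]\equiv0
\end{equation}
if and only if $x=f(T)b$ for some $f\in K[t]$.
\end{lemma}

\begin{proof}
The elements $f(T)b$ satisfy \eqref{eq:system} by parts 1) and 2) of
Lemma~\ref{le:move}.

Conversely, let $x$ satisfy \eqref{eq:system}, and let $w=e_1\cdots e_k$,
$k\geq 1$, be a word in $A\setminus\{a\}$. Take $p=1$ and $p=\tau$ in
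\eqref{eq:bracket}, and substitute $s_{k+1}=s_0-1$. Both left-hand sides vanish,
by \eqref{eq:test} for the word $wb$. The factor $\tau(s_k-s_{k+1})$ becomes
$\tau(1-(s_0-s_k))=\tau(s_0-s_k)$. Writing $Q'$ for the image of $Q$, we obtain
\[
x_w=Q',\qquad x_w\,\tau(s_0-s_k)=\tau(s_0-s_1)\,Q'.
\]
If $k\geq2$, then $\tau(s_0-s_k)\neq\tau(s_0-s_1)$, so $x_w=0$. If $e_1\neq b$,
then $Q'=0$, and again $x_w=0$. Hence only the words $a^i$ and $a^iba^j$ can
occur in $x$.

The algebra $L$ is spanned by Lie monomials, each of which is homogeneous in
every letter. So $x$ is a linear combination of Lie monomials in $a,b$ that
contain $b$ at most once. Up to sign, the nonzero ones are $a$ and $D^nb$,
$n\geq 0$. Therefore $x=\alpha a+p(D)b$ with $\alpha\in K$ and $p\in K[t]$. Now
$[x,b]_b=\alpha(s_0-s_1)$, so $\alpha=0$ by \eqref{eq:test}.

The polynomials $\tau^n$ and $t\tau^n$ have degrees $2n$ and $2n+1$ and leading
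coefficients $\pm1$, so together they span $K[t]$. Thus $x=f(T)b+Dg(T)b$ for
some $f,g\in K[t]$. Part 2) of Lemma~\ref{le:move} gives
$[Dg(T)b,b]\equiv[x,b]\equiv0$, and part 3) gives $g=0$.
\end{proof}

\begin{theorem}\label{th:poly}
If $L$ is a free Lie algebra of rank at least two over an integral domain $K$,
then the ring $K[t]$, with constants $0,1,t$, is e-interpretable in $L$. The
defining equations use only the constants $a$ and $b$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:main} the set $X=\{f(T)b\mid f\in K[t]\}$ is e-defined by
\eqref{eq:system}. By part 3) of Lemma~\ref{le:move}, $f(T)b=0$ implies $f=0$.
So $f(T)b\mapsto f$ is a well-defined additive bijection $X\to K[t]$. Under it,
equality and addition in $K[t]$ correspond to equality and addition in $L$, and
$0,1,t$ correspond to $0$, $b$ and $Tb=[a,b]-[a,[a,b]]$.

Let $x=f(T)b$, $y=g(T)b$ and $z=h(T)b$. By part 1) of Lemma~\ref{le:move},
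\[
[Dx,y]-[Dz,b]\equiv[D\,(fg-h)(T)b,\,b].
\]
By part 3), therefore, $fg=h$ if and only if
\begin{equation}\label{eq:mult}
[[a,x],y]\equiv[[a,z],b],
\end{equation}
and this is an e-definable condition.
\end{proof}

\begin{theorem}\label{th:Z}
If $L$ is a free Lie algebra of rank at least two over an integral domain $K$ of
characteristic zero, then the ring $\Z$ is e-interpretable in $L$.
\end{theorem}

\begin{proof}
By (D2), the map $g\mapsto g(1)$ sends the e-definable set
\[
\{g\in K[t]\mid \exists f\ (f^2-(t^2-1)g^2=1)\}
\]
onto $\Z$. The condition $h(1)=0$ is e-defined by $\exists q\ (h=(t-1)q)$.
Taking for $h$ the polynomials $g_1-g_2$, $g_1+g_2-g_3$, $g_1g_2-g_3$, $g_1$ and
$g_1-1$, we see that the preimages of equality, addition, multiplication, $0$
and $1$ are e-definable. This is Denef's e-interpretation of $\Z$ in $K[t]$.
Compose it with that of Theorem~\ref{th:poly}.
\end{proof}

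\begin{theorem}\label{th:undec}
If $L$ is a free Lie algebra of rank at least two over an integral domain $K$,
then no algorithm decides whether a finite system of equations with constants
$a,b$ has a solution in $L$.
\end{theorem}

\begin{proof}
By introducing new unknowns, an equation over $K[t]$ with coefficients in
$\Z[t]$ can be effectively rewritten as a finite system of equations of the
forms $x=1$, $x=t$, $x+y=z$ and $xy=z$. Replace these by $x=b$, $x=Tb$, $x+y=z$
and \eqref{eq:mult}, respectively, and impose \eqref{eq:system} on each of their
unknowns. Finally, write each congruence as an equation with a fresh unknown of
its own. By the proof of Theorem~\ref{th:poly}, the resulting system is solvable
in $L$ if and only if the original equation is solvable in $K[t]$. Now apply
(D1).
\end{proof}

\end{document}
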